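\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\sna}{\operatorname{sn}_{\alpha}}
\newcommand{\ta}{\textnormal{tree-}\alpha}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]

\title{Tree-independence number of a graph whose induced subgraphs have balanced separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Dvo\v{r}\'ak and Norin says that if every induced subgraph of a graph has a balanced separator of size at most $a$, then the graph has tree-width $O(a)$.
We determine what happens when size is replaced by independence number.
We prove that if every induced subgraph has a balanced separator with independence number at most $a$, then the tree-independence number is $O(a\log a)$.
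To our knowledge, earlier bounds either required separators for all vertex weightings or grew with the number of vertices.
We also show that the factor $\log a$ is necessary.
For tree-width, we prove a conjecture of Chen by showing that the upper bound $4a-2$ is attained for every $a\geq 1$.
\end{abstract}

\section{Introduction}

Balanced separators are the standard tool for constructing tree-decompositions.
A \emph{balanced separator} of a graph $H$ is a set $X\subseteq V(H)$ such that every component of $H-X$ has at most $\frac23|V(H)|$ vertices.
The \emph{separation number} $\sn(G)$ is the least integer $a$ such that every induced subgraph of $G$ has a balanced separator of size at most $a$.
Robertson and Seymour \cite{RS} showed that the tree-width $\tw(G)$ is, up to a constant factor, the size of the separators needed to balance every \emph{weighting} of $V(G)$.
It is harder to show that the weights can be dropped.
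Benjamini, Schramm, and Tim\'ar \cite{BST} used the Grid Minor Theorem to bound $\tw(G)$ by a function of $\sn(G)$, and Dvo\v{r}\'ak and Norin \cite{DN} proved that $\tw(G)\leq 15\sn(G)$.
Houdrouge, Miraftab, and Morin \cite{HMM} found a constructive proof of a linear bound, and Chen \cite{Chen} recently obtained $\tw(G)\leq 4\sn(G)-2$.

For dense graphs, it is often more useful to measure a set $X\subseteq V(G)$ by the maximum size $\alpha(X)$ of an independent set contained in $X$.
The \emph{tree-independence number} $\ta(G)$ is the least integer $k$ such that $G$ has a tree-decomposition in which every bag $X$ satisfies $\alpha(X)\leq k$.
It was introduced by Yolov \cite{Yolov} and by Dallard, Milani\v{c}, and \v{S}torgel \cite{DMS2}.
Similarly, let $\sna(G)$ be the least integer $a$ such that every induced subgraph of $G$ has a balanced separator $X$ with $\alpha(X)\leq a$.
It is easy to see that $\sna(G)\leq\ta(G)$.
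This paper concerns the converse: is $\ta(G)$ bounded by a function of $\sna(G)$, and can that function be linear?

The weighted theorem of Robertson and Seymour does carry over \cite{CHLS,DFGKM}, and it is the usual route to upper bounds on the tree-independence number.
Without weights, recursive separation gives $\ta(G)=O(\sna(G)\log n)$ for $n$-vertex graphs.
This suffices when logarithmic factors are immaterial, as in Munaro's characterization \cite{Munaro} of the hereditary classes with strongly sublinear tree-independence number.
We know of no earlier bound that is independent of $n$.

Two natural approaches to such a bound fail.
First, by Ramsey's theorem and \cite{DN}, graphs with bounded $\sna$ have tree-width bounded by a function of their clique number.
Dallard, Milani\v{c}, and \v{S}torgel \cite{DMS3} conjectured that every hereditary class with the latter property has bounded tree-independence number, but Chudnovsky and Trotignon \cite{CT} disproved this.
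Second, the proofs in \cite{Chen,DN,HMM} rest on Menger's theorem or the max-flow min-cut theorem.
The substitutes obtained by rounding fractional separators \cite{CEL,KLSSX} lose logarithmic factors that depend on the whole graph, and such a loss is unavoidable in general \cite{KLSSX}.

Our main result removes the dependence on $n$.
Logarithms are to base $2$.

\begin{theorem}\label{thm:upper}
There is a constant $c$ such that for every positive integer $a$, every graph $G$ with $\sna(G)\leq a$ satisfies $\ta(G)\leq c\,a\log(a+1)$.
\end{theorem}

Thus a hereditary class has bounded tree-independence number if and only if its members have balanced separators with bounded independence number.
In place of Menger's theorem, the proof uses a rounding lemma (Lemma \ref{lem:round}).
Its input is a probability distribution on separations, which carries more information than a fractional separator, and it loses only a constant factor.

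In contrast with tree-width, no linear bound holds.

\begin{theorem}\label{thm:lower}
There is a constant $c'>0$ such that for every positive integer $a$, some graph $G$ satisfies $\sna(G)\leq a$ and $\ta(G)\geq c'a\log(a+1)$.
\end{theorem}

So the largest tree-independence number of a graph with $\sna(G)\leq a$ is $\Theta(a\log a)$.

For tree-width, the corresponding extremal function can be found exactly.
Chen \cite{Chen} constructed graphs with $\tw(G)=4\sn(G)-4$ and conjectured that the additive constant in the bound $\tw(G)\leq4\sn(G)-2$ cannot be improved.
We confirm this for every value of the separation number by refining Chen's construction.

\begin{theorem}\label{thm:exact}
For every positive integer $a$, some graph $G$ satisfies $\sn(G)=a$ and $\tw(G)=4a-2$.
\end{theorem}

The graphs that we construct for Theorem \ref{thm:lower} contain large induced complete bipartite graphs.
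We do not know whether this is necessary.

\begin{question}
For every $t$, is there a constant $c_t$ such that $\ta(G)\leq c_t\sna(G)$ for every graph $G$ with no induced $K_{t,t}$?
\end{question}

\section{Preliminaries}

Graphs are finite and simple.
We often identify an induced subgraph, such as a component, with its vertex set.
A \emph{tree-decomposition} of $G$ consists of a tree and a \emph{bag} $X_t\subseteq V(G)$ for each of its nodes $t$, such that each edge of $G$ lies within a bag and, for each vertex $v$, the nodes whose bags contain $v$ form a nonempty subtree.
The \emph{tree-width} of $G$ is the least $k$ such that $G$ has a tree-decomposition with all bags of size at most $k+1$.

Two sets of vertices are \emph{anticomplete} if they are disjoint and no edge joins them.
A \emph{separation} of $G$ is a pair $(A,B)$ of sets with union $V(G)$ such that $A-B$ and $B-A$ are anticomplete.
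The function $\alpha$ is monotone and subadditive.
If $P$ and $Q$ are anticomplete and $I$ is a maximum independent subset of a set $Y$, then $\alpha(Y\cap P)+|I\cap Q|\leq\alpha(Y)=|I|$, that is,
\begin{equation}\label{eq:anti}
\alpha(Y\cap P)\leq |I-Q|.
\end{equation}

A \emph{weighting} of $G$ is a function $\mu:V(G)\to[0,1]$ with total sum $1$.
A set $X\subseteq V(G)$ is \emph{$\mu$-balanced} if every component of $G-X$ has weight at most $\frac12$.
The first part of the next lemma is standard (see \cite{RS}), and the second is \cite[Lemma 7.1]{CHLS} with balance parameter $\frac12$.

\begin{lemma}\label{lem:weighted}
Let $G$ be a graph and let $d$ be a positive integer.
\begin{enumerate}
\item For every weighting $\mu$, every tree-decomposition of $G$ has a $\mu$-balanced bag.
\item If for every weighting $\mu$ there is a $\mu$-balanced set $X$ with $\alpha(X)\leq d$, then $\ta(G)\leq5d$.
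\end{enumerate}
\end{lemma}

An \emph{$\alpha$-haven of order $d$} in $G$ is a function $\beta$ that assigns a component $\beta(X)$ of $G-X$ to every $X\subseteq V(G)$ with $\alpha(X)\leq d$, such that $\beta(Y)\subseteq\beta(X)$ whenever $X\subseteq Y$ and $\alpha(Y)\leq d$.

\begin{lemma}\label{lem:haven}
If $d$ is a positive integer and $\ta(G)>5d$, then $G$ has an $\alpha$-haven of order $d$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weighted}, there is a weighting $\mu$ such that no set $X$ with $\alpha(X)\leq d$ is $\mu$-balanced.
Let $\beta(X)$ be the unique component of $G-X$ of weight greater than $\frac12$.
\end{proof}

\section{Random separations}

In this section we prove Theorem \ref{thm:upper}.
Following Dvo\v{r}\'ak and Norin \cite{DN}, we take a haven and a small component $C$ selected by it, and we enlarge $C$ to an induced subgraph that is hard to separate.
As in \cite{HMM}, vertices are added in batches.
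Our batches are independent sets, and each of them is chosen to be well attached to the haven after the deletion of a random set $X$.
We update the distribution of $X$ by the multiplicative weights method (see \cite{AHK}), so that in the end every set with small independence number fails to detach many of the batches.

We begin with two properties of $\alpha$-havens.
The first is the argument of \cite[Lemma 4]{DN}.

\begin{lemma}\label{lem:shrink}
Let $\beta$ be an $\alpha$-haven of order $d$ in a graph $G$ with $\sna(G)\leq a$.
Let $X\subseteq V(G)$ and let $j\geq0$ be an integer with $\alpha(X)+ja\leq d$.
Then there is a set $X'$ with $\alpha(X')\leq\alpha(X)+ja$ and $|\beta(X')|\leq(\frac23)^j|\beta(X)|$.
\end{lemma}

\begin{proof}
It is enough to treat $j=1$ and iterate.
Let $Y$ be a balanced separator of $G[\beta(X)]$ with $\alpha(Y)\leq a$.
Then $\beta(X\cup Y)$ is a connected subset of $\beta(X)-Y$, so it has at most $\frac23|\beta(X)|$ vertices.
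\end{proof}

The second produces an independent set that points in the same direction as a given haven.
Its proof adapts the usual construction of tree-decompositions from weighted separators \cite{CHLS,DFGKM,RS}.

\begin{lemma}\label{lem:linked}
Let $k$ be a positive integer and let $\beta$ be an $\alpha$-haven of order $2k$ in a graph $G$.
Then $G$ has an independent set $W$ of size $k$ such that $|W-\beta(X)|\leq2\alpha(X)$ for every $X\subseteq V(G)$ with $\alpha(X)\leq k$.
\end{lemma}

\begin{proof}
Choose $Y$ with $\alpha(Y)\leq k$ and $|\beta(Y)|$ minimum.
Every set $Y'$ with $\alpha(Y')<k$ satisfies $|\beta(Y')|>|\beta(Y)|$, because adding a vertex of $\beta(Y')$ to $Y'$ makes $\beta(Y')$ strictly smaller.
In particular, $\alpha(Y)=k$.
Let $W$ be a maximum independent subset of $Y$.

Given $X$ with $\alpha(X)\leq k$, let $Y'=X\cup(Y\cap\beta(X))$, so that $X\subseteq Y'\subseteq X\cup Y$.
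The connected set $\beta(Y')$ lies in $\beta(X)-Y'$ and therefore avoids $X\cup Y$.
It also contains $\beta(X\cup Y)$.
Hence $\beta(Y')=\beta(X\cup Y)\subseteq\beta(Y)$, which implies $\alpha(Y')\geq k$.

The set $Q=V(G)-(X\cup\beta(X))$ is anticomplete to $\beta(X)$.
By \eqref{eq:anti},
\[
k\leq\alpha(Y')\leq\alpha(X)+\alpha(Y\cap\beta(X))\leq\alpha(X)+k-|W\cap Q|.
\]
So $|W\cap Q|\leq\alpha(X)$.
Since $W$ is independent, we also have $|W\cap X|\leq\alpha(X)$.
\end{proof}

We now turn to the rounding lemma.
Throughout this section, let $K=3\cdot10^5$.

\begin{lemma}\label{lem:round}
Let $(A,B)$ be a random separation of a graph $G$.
Let $m=\E\,\alpha(A\cap B)$, and let $p(v)=\Pr[v\in A-B]$ for $v\in V(G)$.
Let $s$ and $w$ be real numbers with $0<w\leq1$.
Then there is a set $Y\subseteq V(G)$ with $\alpha(Y)\leq Km/w^2$ such that $G-Y$ has no path from $\{v:p(v)\leq s\}$ to $\{v:p(v)\geq s+w\}$.
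\end{lemma}

\begin{proof}
We use induction on $|V(G)|$.
If one of the two sets to be separated is empty, take $Y=\emptyset$.
So assume that both are nonempty.

Write $X=A\cap B$.
Let $r=\lceil1152/w^2\rceil$ and $\delta=1/(128r)$, and note that $r\leq1153/w^2$ and $\delta\leq w/12$.
Let $Z=\{v:\Pr[v\in X]\geq\delta\}$.
Every independent set $I\subseteq Z$ satisfies $\delta|I|\leq\E|I\cap X|\leq m$, so $\alpha(Z)\leq128rm$.
If $uv$ is an edge and $u\in A-B$, then $v\in A$.
Hence $p(u)\leq p(v)+\Pr[v\in X]$, and by symmetry
\begin{equation}\label{eq:lip}
|p(u)-p(v)|\leq w/12\quad\text{for every edge $uv$ of $G-Z$.}
\end{equation}
Define
\[
V_1=\{v\notin Z:p(v)\leq s+w/3\},\qquad V_2=\{v\notin Z:p(v)\geq s+2w/3\}.
\]
Both are proper subsets of $V(G)$.

Take $r$ independent samples $(A_1,B_1),\dots,(A_r,B_r)$ from the distribution of $(A,B)$.
Let $D=\bigcup_i(A_i\cap B_i)$, and let $\hat p(v)$ be the fraction of indices $i$ with $v\in A_i-B_i$.
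The function $\hat p$ is constant on each component of $G-D$, so the sets
\[
P=\{v\notin D:\hat p(v)\geq s+w/2\},\qquad Q=\{v\notin D:\hat p(v)<s+w/2\}
\]
are anticomplete.
Let $G_1=G[V_1\cap P]$ and $G_2=G[V_2\cap Q]$.
These graphs consist of vertices that the samples place on the wrong side of $s+w/2$.
For $j\in\{1,2\}$, let $m_j$ be the expectation of $\alpha(X\cap V(G_j))$ over $X$, with the samples held fixed.

\begin{claim}\label{claim:sample}
The samples can be chosen so that
\[
\alpha(Z)+\alpha(D)+16K(m_1+m_2)/w^2\leq Km/w^2.
\]
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:sample}]
The random variable $\hat p(v)$ has mean $p(v)$ and variance at most $1/(4r)$.
For $v\in V_1$, the union bound and Chebyshev's inequality give
\[
\Pr[v\notin Q]\leq\Pr[v\in D]+\Pr\bigl[|\hat p(v)-p(v)|\geq w/6\bigr]\leq r\delta+\frac{9}{rw^2}\leq\frac1{64}.
\]
Fix a value of $X$, and let $I$ be a maximum independent subset of $X\cap V_1$.
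By \eqref{eq:anti}, we have $\alpha(X\cap V_1\cap P)\leq|I-Q|$.
The expectation of $|I-Q|$ over the samples is at most $|I|/64\leq\alpha(X)/64$.
Averaging over $X$ yields $\E\,m_1\leq m/64$.
Likewise $\Pr[v\notin P]\leq\frac1{64}$ for $v\in V_2$, and $\E\,m_2\leq m/64$.
Since $\E\,\alpha(D)\leq rm$, the left side of the claimed inequality has expectation at most
\[
129rm+\frac{Km}{2w^2}\leq\Bigl(129\cdot1153+\frac K2\Bigr)\frac m{w^2}\leq\frac{Km}{w^2}.\qedhere
\]
\end{proof}

Fix such samples.
Restricting $(A,B)$ to $V(G_j)$ gives a random separation of $G_j$ with the same function $p$.
Apply the inductive hypothesis to $G_1$ with parameters $(s,w/4)$ and to $G_2$ with parameters $(s+3w/4,w/4)$.
This gives sets $Y_j\subseteq V(G_j)$ with $\alpha(Y_j)\leq16Km_j/w^2$.
Let $Y=Z\cup D\cup Y_1\cup Y_2$.
By Claim \ref{claim:sample}, $\alpha(Y)\leq Km/w^2$.

Suppose that $G-Y$ has a path from a vertex $u$ with $p(u)\leq s$ to a vertex $u'$ with $p(u')\geq s+w$.
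This path lies entirely in $P$ or entirely in $Q$.
In the first case, follow it from $u$ to the first vertex $v$ with $p(v)\geq s+w/4$.
By \eqref{eq:lip}, this subpath lies in $V_1$, so it is a path of $G_1-Y_1$, contrary to the choice of $Y_1$.
In the second case, follow it from $u'$ to the first vertex $v$ with $p(v)\leq s+3w/4$.
By \eqref{eq:lip}, this subpath lies in $V_2$, contrary to the choice of $Y_2$.
\end{proof}

The next lemma supplies the batches.

\begin{lemma}\label{lem:batch}
Let $b$ be a positive integer and let $k=33Kb$.
Let $G$ be a graph, let $T\subseteq V(G)$, and let $\gamma$ be an $\alpha$-haven of order $2k$ in $G[T]$.
Let $X$ be a random subset of $T$ that always satisfies $\alpha(X)\leq b$.
Then at least one of the following holds.
\begin{enumerate}
\item There is an independent set $I\subseteq V(G)-T$ of size $4b$ such that, with probability at least $\frac13$, more than $b$ vertices of $I$ have a neighbor in $\gamma(X)$.
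\item There is a set $Y\subseteq V(G)$ with $\alpha(Y)\leq k$ such that $\gamma(Y\cap T)$ is a component of $G-Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the random separation $(A,B)=(X\cup\gamma(X),\,T-\gamma(X))$ of $G[T]$.
Here $A\cap B=X$ and $p(v)=\Pr[v\in\gamma(X)]$.
Lemma \ref{lem:round} with $s=\frac12$ and $w=\frac14$ gives a set $Y_0\subseteq T$ with $\alpha(Y_0)\leq16Kb$ such that no component of $G[T]-Y_0$ contains both a vertex with $p\leq\frac12$ and a vertex with $p\geq\frac34$.

Let $W$ be given by Lemma \ref{lem:linked} for $\gamma$.
We have $\sum_{v\in W}(1-p(v))=\E|W-\gamma(X)|\leq2b$, so at most $8b$ vertices of $W$ have $p<\frac34$.
Also $|W-\gamma(Y_0)|\leq32Kb$.
Since $|W|=k>32Kb+8b$, some vertex of $\gamma(Y_0)$ has $p\geq\frac34$.
Therefore every vertex of $\gamma(Y_0)$ has $p>\frac12$.

Let $J$ be the set of vertices outside $T$ with a neighbor in $\gamma(Y_0)$.
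If $\alpha(J)<4b$, then $Y=Y_0\cup J$ satisfies the second outcome.
Otherwise, take an independent set $I\subseteq J$ of size $4b$, and let $\xi$ be the number of its vertices with a neighbor in $\gamma(X)$.
Each vertex of $I$ is counted with probability greater than $\frac12$, so
\[
2b\leq\E\,\xi\leq b+3b\Pr[\xi>b].
\]
This gives the first outcome.
\end{proof}

The least integer $\ell$ allowed in the theorem below is $O(\log(a+1))$, so Theorem \ref{thm:upper} is a consequence of it.

\begin{theorem}
Let $a$ and $\ell$ be positive integers with $(\frac32)^\ell>2352\,a^2\ell^2$.
If $\sna(G)\leq a$, then $\ta(G)\leq660Ka\ell$.
\end{theorem}

\begin{proof}
Let $b=a\ell$ and $k=33Kb$, and suppose that $\ta(G)>20k$.
By Lemma \ref{lem:haven}, $G$ has an $\alpha$-haven $\beta$ of order $4k$.
Choose $Z$ with $\alpha(Z)\leq2k$ and $|\beta(Z)|$ minimum.
Let $C=\beta(Z)$ and $n=|C|$.

Let $C\subseteq T\subseteq V(G)$.
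For $X\subseteq T$ with $\alpha(X)\leq2k$, the set $\beta(Z\cup X)$ is a nonempty connected subset of $C-X$.
Let $\beta_T(X)$ be the component of $G[T]-X$ that contains it.
Then $\beta_T$ is an $\alpha$-haven of order $2k$ in $G[T]$, and $\beta_{V(G)}$ agrees with $\beta$.
Moreover, if $C\subseteq T\subseteq T'\subseteq V(G)$ and $X\subseteq T'$ satisfies $\alpha(X)\leq2k$, then
\begin{equation}\label{eq:mono}
\beta_T(X\cap T)\subseteq\beta_{T'}(X),
\end{equation}
since the left side is a connected subset of $T'-X$ containing $\beta(Z\cup X)$.

\begin{claim}\label{claim:first}
If $C\subseteq T\subseteq V(G)$ and $|T|\leq2n$, then the second outcome of Lemma \ref{lem:batch} does not hold for $\gamma=\beta_T$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:first}]
Suppose that it holds for a set $Y$.
By \eqref{eq:mono} with $T'=V(G)$, the component $\beta_T(Y\cap T)$ of $G-Y$ equals $\beta(Y)$.
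So $|\beta(Y)|\leq2n$.
Lemma \ref{lem:shrink} gives a set $Y'$ with $\alpha(Y')\leq k+2a\leq2k$ and $|\beta(Y')|\leq\frac49\cdot2n<n$.
This contradicts the choice of $Z$.
\end{proof}

Let $R=12n$.
In rounds $i=1,\dots,R$, we choose independent sets $I_i$ of size $4b$.
Once $I_1,\dots,I_{i-1}$ have been chosen, define
\[
T_i=C\cup\{v: v\text{ belongs to at least $48b$ of the sets }I_1,\dots,I_{i-1}\}.
\]
The sets $T_i$ increase with $i$, and $|T_i|\leq n+4bR/(48b)=2n$ for $i\leq R+1$.

For $X\subseteq V(G)$ with $\alpha(X)\leq b$, say that round $j$ \emph{defeats} $X$ if more than $b$ vertices of $I_j$ have a neighbor in $\beta_{T_j}(X\cap T_j)$.
Let $s_i(X)$ be the number of rounds $j<i$ that defeat $X$, and let
\[
\Phi_i=\sum_{X\subseteq T_i,\ \alpha(X)\leq b}2^{-s_i(X)}.
\]
In round $i$, give each set $X$ in this sum the probability $2^{-s_i(X)}/\Phi_i$.
By Lemma \ref{lem:batch} and Claim \ref{claim:first}, we can choose an independent set $I_i\subseteq V(G)-T_i$ of size $4b$ so that round $i$ defeats this random set with probability at least $\frac13$.
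This completes the construction.
Since $I_i$ avoids $T_i$, no vertex is chosen in more than $48b$ rounds.

\begin{claim}\label{claim:defeat}
Every set $X\subseteq V(G)$ with $\alpha(X)\leq b$ is defeated in at least $n$ rounds.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:defeat}]
By the choice of $I_i$,
\[
\sum_{X\subseteq T_i,\ \alpha(X)\leq b}2^{-s_{i+1}(X)}\leq\Bigl(1-\frac12\cdot\frac13\Bigr)\Phi_i=\frac56\Phi_i.
\]
The number $s_{i+1}(X)$ depends only on $X\cap T_i$, and each subset of $T_i$ is the intersection with $T_i$ of exactly $2^{|T_{i+1}|-|T_i|}$ subsets of $T_{i+1}$.
Hence $\Phi_{i+1}\leq\frac56\cdot2^{|T_{i+1}|-|T_i|}\Phi_i$.
As $\Phi_1\leq2^{|T_1|}$ and $(\frac56)^4<\frac12$, we obtain
\[
\Phi_{R+1}\leq2^{|T_{R+1}|}(\tfrac56)^{12n}\leq2^{2n-3n}=2^{-n}.
\]
For every $X$ with $\alpha(X)\leq b$, the term of $\Phi_{R+1}$ indexed by $X\cap T_{R+1}$ equals $2^{-s_{R+1}(X)}$.
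Thus $s_{R+1}(X)\geq n$.
\end{proof}

Let $S=C\cup I_1\cup\dots\cup I_R$.
Then $S$ contains every $T_i$, and $|S|\leq n+48bn\leq49bn$.
Apply Lemma \ref{lem:shrink} to $\beta_S$ in $G[S]$, starting from the empty set and with $j=\ell$.
We obtain $X\subseteq S$ with $\alpha(X)\leq b$ and
\begin{equation}\label{eq:small}
|\beta_S(X)|\leq(\tfrac23)^\ell|S|<\frac{49bn}{2352\,b^2}=\frac n{48b}.
\end{equation}

Suppose that round $i$ defeats $X$.
Since $I_i$ is independent, $|I_i\cap X|\leq b$, so some vertex of $I_i-X$ has a neighbor in $\beta_{T_i}(X\cap T_i)$.
By \eqref{eq:mono}, this vertex belongs to $\beta_S(X)$.
There are at least $n$ such rounds by Claim \ref{claim:defeat}, and each vertex arises in at most $48b$ of them.
Hence $|\beta_S(X)|\geq n/(48b)$, contradicting \eqref{eq:small}.
\end{proof}

\section{Complete multipartite blocks}

The graphs for Theorem \ref{thm:lower} are assembled from complete multipartite graphs of $L$ different sizes.
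Each size contributes equally to the tree-independence number.
In any one induced subgraph, however, the small sizes contribute few vertices and the large sizes are cheap to detach.

Let $L$ be a positive integer.
Set
\[
q=L\cdot16^L,\qquad N=Lq,\qquad x_i=L\cdot4^{L+i}\quad(1\leq i\leq L),
\]
so that $x_L=q$.
A \emph{block of level $i$} is a complete multipartite graph $B$ with $x_i$ parts, each of size $x_i$.
For such a block we write $x_B=x_i$.
For every level $i$, take $q/x_i=4^{L-i}$ \emph{left} blocks and the same number of \emph{right} blocks, with all blocks pairwise anticomplete.
The sum of $x_B$ over the left blocks is $N$, and so is the sum over the right blocks.

For every left block $B$ and right block $B'$, of levels $i$ and $i'$, create $x_Bx_{B'}/N=4^{i+i'}$ new vertices, called the \emph{connectors} of $B$ and $B'$.
Each block $B$ then has exactly $x_B$ connectors, and there are $N$ connectors in total.
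For each block, fix a bijection between its connectors and its parts, and join each connector to all vertices of the corresponding part.
Call the resulting graph $G_L$.
The connectors form an independent set in $G_L$.

\begin{lemma}\label{lem:large}
$\ta(G_L)\geq N/6$.
\end{lemma}

\begin{proof}
Let $X\subseteq V(G_L)$ with $t=\alpha(X)<N/6$.
By Lemma \ref{lem:weighted}, applied to the uniform weighting of the connectors, it suffices to find a component of $G_L-X$ with more than $N/2$ connectors.

Call a block \emph{broken} if $X$ contains one of its parts.
Since the blocks are pairwise anticomplete, the sum of $x_B$ over the broken blocks is at most $t$.
If $B$ is not broken, then $B-X$ and the connectors of $B$ outside $X$ together induce a connected graph.
Call a connector \emph{bad} if it is in $X$ or one of its two blocks is broken.
At most $t$ connectors are in $X$, so at most $2t$ are bad.

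By averaging, some left block $B$ has at most $2tx_B/N$ bad connectors.
If all connectors shared by $B$ and a right block $B'$ are bad, then $B'$ accounts for $x_Bx_{B'}/N$ of them.
So the sum of $x_{B'}$ over these right blocks is at most $2t$.
The remaining right blocks have at least $N-2t$ connectors, of which at least $N-3t>N/2$ lie outside $X$.
Each of these blocks shares with $B$ a connector that is not bad.
Hence all their connectors outside $X$ lie in a single component of $G_L-X$.
\end{proof}

\begin{lemma}\label{lem:separable}
$\sna(G_L)\leq17q$.
\end{lemma}

\begin{proof}
Let $S\subseteq V(G_L)$ and $n=|S|\geq1$.
Call level $i$ and its blocks \emph{low} if $8qx_i\leq n$, and \emph{high} otherwise.

For a high block $B$, let $n_B=|S\cap B|$.
Call a part of $B$ \emph{heavy} if it contains more than $\sqrt{n_B}$ vertices of $S$.
There are at most $\sqrt{n_B}$ heavy parts.
Let $X_B$ consist of the vertices of $S$ in the other parts of $B$, together with the connectors in $S$ that correspond to heavy parts of $B$.
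An independent subset of $B$ lies in a single part, so $\alpha(X_B)\leq2\sqrt{n_B}$.
In $G_L[S]-X_B$, no vertex of $B$ has a neighbor outside $B$.

Let $X$ be the union of the sets $X_B$ over all high blocks.
A high level $i$ has $2q/x_i$ blocks, so by the Cauchy--Schwarz inequality they contribute at most
\[
\sum_{B\text{ of level }i}2\sqrt{n_B}\leq2\sqrt{2qn/x_i}
\]
to $\alpha(X)$.
The right side is less than $8q$ at the first high level, and it is halved at each later level.
Therefore $\alpha(X)\leq16q$.

Consider a component of $G_L[S]-X$ that is not contained in a high block.
It consists of connectors and vertices of low blocks.
If no level is low, then it is a single connector.
Otherwise, there are $N\leq qx_1\leq n/8$ connectors, and the low blocks have $\sum_{i\text{ low}}2qx_i\leq\frac43\cdot\frac n4=\frac n3$ vertices in total, so the component has at most $n/2$ vertices.

It follows that a component with more than $2n/3$ vertices is a single vertex or lies in one block.
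In both cases its independence number is at most $q$.
There is at most one such component, and adding it to $X$ gives a balanced separator of $G_L[S]$ with independence number at most $17q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For $a<272$, a single vertex suffices if $c'$ is small enough.
For $a\geq272$, let $L$ be the largest integer such that $q=L\cdot16^L$ satisfies $17q\leq a$.
Then $q\geq16$ and $a<17\cdot32q$, and $L\geq\frac15\log q$ because $q\leq32^L$.
Lemmas \ref{lem:large} and \ref{lem:separable} give $\sna(G_L)\leq a$ and
\[
\ta(G_L)\geq\frac{Lq}6\geq\frac{q\log q}{30}=\Omega(a\log(a+1)).\qedhere
\]
\end{proof}

\section{Subdivided cliques}

For $a=1$, the triangle satisfies Theorem \ref{thm:exact}.
So let $a\geq2$, $t=4a-1$, and $\lambda=9a(t+2)$.
List the edges $v_iv_j$ ($i<j$) of the complete graph on $v_1,\dots,v_t$ in the lexicographic order of $(i,j)$.
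Let $H_a$ be obtained by replacing the $r$-th edge, for each $r\geq1$, with a path having $\lambda^r$ internal vertices.
We call these paths \emph{links}, and we call $v_1,\dots,v_t$ the \emph{branch vertices}.

The use of subdivided cliques with rapidly increasing lengths is due to Chen \cite{Chen}, in whose construction the length of the link from $v_i$ to $v_j$ depends only on $i$.
Giving every link its own scale lets us choose between two separators in the last step of the proof below.

Subdividing edges does not change the tree-width of $K_t$, so $\tw(H_a)=4a-2$.
Chen's inequality $\tw(G)\leq4\sn(G)-2$ for nonempty graphs \cite[Theorem 1.2]{Chen} then gives $\sn(H_a)\geq a$.
Thus Theorem \ref{thm:exact} reduces to the next statement.

\begin{theorem}
For every integer $a\geq2$, we have $\sn(H_a)\leq a$.
\end{theorem}

\begin{proof}
Suppose that an induced subgraph $H$ of $H_a$ has no balanced separator of size at most $a$.
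A balanced separator of a largest component of a graph is balanced in the whole graph, so we may assume that $H$ is connected.
Let $n=|V(H)|$.
A tree has a balanced separator of size one, so $H$ has a cycle and hence contains a whole link.
Let $P$ be the last link wholly contained in $H$.
Say that $P$ is the $r$-th link and has ends $v_i$ and $v_j$, where $i<j$.

Let $O$ be the set of vertices of $H$ that are branch vertices or lie on links earlier than $P$.
Since $n\geq\lambda^r$,
\begin{equation}\label{eq:old}
|O|\leq t+2\lambda^{r-1}\leq(t+2)\lambda^{r-1}\leq\frac n{9a}.
\end{equation}
Let $D_0$ be the interior of $P$.
Every vertex of $H$ outside $O\cup D_0$ is internal to a link later than $P$.
Such a link has both ends in $\{v_i,\dots,v_t\}$ and is not wholly contained in $H$.
As $H$ is connected, the vertex is joined to exactly one of these ends by a subpath of the link lying in $H$.
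For $i\leq h\leq t$, let $D_h$ be the set of vertices so joined to $v_h$.

We call $D_0,D_i,D_{i+1},\dots,D_t$ the \emph{pieces}.
They are pairwise anticomplete and their union is $V(H)-O$.
Writing $N_H(D)$ for the set of vertices of $H-D$ with a neighbor in $D$, we have $N_H(D_0)=\{v_i,v_j\}$ and $N_H(D_h)\subseteq\{v_h\}$ for $i\leq h\leq t$.

\begin{claim}\label{claim:pieces}
If $X$ is a set of at most $a$ branch vertices, then the pieces $D$ with $N_H(D)\subseteq X$ have fewer than $n/3$ vertices in total.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:pieces}]
Each component of a piece is a path in the interior of a link.
It has fewer than $n/3$ vertices, since otherwise the ends of a subpath with $\lceil n/3\rceil$ vertices would form a balanced separator of size at most $2\leq a$.
Let $U$ be the union of the pieces in the claim.
Every component of $H-X$ is either a component of one of these pieces or disjoint from $U$.
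So if $|U|\geq n/3$, then $X\cap V(H)$ is a balanced separator of $H$, a contradiction.
\end{proof}

Suppose first that $i\leq a$, and let $X=\{v_1,\dots,v_i\}\cap V(H)$.
Every link wholly contained in $H$ has an end in $X$, so each component of $H-X$ has at most one branch vertex.
Hence each component lies in $O\cup D_0\cup D_j$ or in $O\cup D_h$ for some $h$.
By Claim \ref{claim:pieces} and \eqref{eq:old}, it has fewer than $n/3+n/(9a)$ vertices.
Thus $X$ is a balanced separator, a contradiction.

So $i\geq a+1$, and the set $J=\{i+1,\dots,t\}-\{j\}$ has at most $3a-3$ elements.
Let
\[
x=|D_0|+|D_i|+|D_j|,\qquad y=\sum_{h\in J}|D_h|.
\]
We apply Claim \ref{claim:pieces} to two sets.
The first consists of the vertices $v_h$ for the $a$ largest pieces $D_h$ with $h\in J$.
The second consists of $v_i$, $v_j$, and the vertices $v_h$ for the $a-2$ largest such pieces.
In either case, if $J$ has too few elements, we use all of them.
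This gives
\[
\frac{a}{3a-3}\,y<\frac n3\qquad\text{and}\qquad x+\frac{a-2}{3a-3}\,y<\frac n3.
\]
Adding twice the first inequality to the second yields $x+y+y/(3a-3)<n$.
Since $x+y=n-|O|$, it follows from \eqref{eq:old} that $y<(3a-3)|O|<n/3$.
But also $x<n/3$ and $|O|<n/3$, which contradicts $x+y+|O|=n$.
\end{proof}

\end{document}
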